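\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of Constant Stretch on the Hypersimplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anari, Haqi, and Ma proposed rounding all points of the hypersimplex at once by
sampling their maximum-entropy distributions sequentially, with a shared random
order and shared uniforms. Assuming a spectral conjecture, they showed that
\[
  \E|A(x)\triangle A(y)|\le 6\|x-y\|_1 .
\]
Cesari and Colomboni then proved the conjecture through a Schur-positivity
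computation. We give a short, unconditional proof of the same bound for the same
scheme that uses no spectral estimate. We charge each coordinate of the external
field separately, which reduces the analysis of the scan to Jensen's inequality.
We then bound the total charge by conditioning on two coordinates. The only
algebraic input is the classical positivity of \(2\times2\) and \(3\times3\)
Toeplitz determinants of elementary symmetric polynomials.
\end{abstract}

\section{Introduction}

Randomized rounding replaces a fractional point by a random integral point with
the same mean. When the fractional point changes over time, one would like the
integral point to change little. Correlated rounding achieves this by using one
random seed for all inputs.

We consider the hypersimplex
\[
  \Delta_{n,k}^{=}=\Bigl\{x\in[0,1]^n : \sum_i x_i=k\Bigr\}.
\]
A correlated rounding scheme is a family of random \(k\)-subsets
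\(A(x)\subseteq[n]\), defined on one probability space, with
\(\P[i\in A(x)]=x_i\) for all \(x\in\Delta_{n,k}^{=}\) and all \(i\). It has
stretch at most \(K\) if \(\E|A(x)\triangle A(y)|\le K\|x-y\|_1\) for all \(x,y\).

For \(k=1\) the problem goes back to Keyfitz \cite{Keyfitz}, and constant stretch
is classical \cite{KT,Holenstein}. For general \(k\), Chen et al.\ \cite{Chen}
achieved stretch \(O(\log n)\). Naor et al.\ \cite{Naor} achieved \(O(\log k)\)
and asked whether the logarithm is necessary.

Anari, Haqi, and Ma \cite{AHM} proposed the following scheme. Let \(\mu_x\) be
the distribution of largest entropy on \(k\)-subsets with marginals \(x\). Draw a
uniformly random order \(\pi\) of \([n]\) and independent uniforms
\(u_1,\dots,u_n\in(0,1)\), shared by all inputs. Visit the coordinates in the
order \(\pi\). Put \(i\) in \(A(x)\) when \(u_i\) is at most the
\(\mu_x\)-probability of selecting \(i\), given the decisions already made.

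\paragraph{Status of the problem.}
The main theorem of \cite{AHM} states that this scheme has stretch at most \(6\),
provided that the normalized covariance matrices met by the sampler have all
their nonzero eigenvalues in \([1,2]\). The hypothesis is used twice: in a
variance-drop estimate, which together with a coarea formula controls the scan,
and in an electrical estimate proved with Gram vectors. Cesari and Colomboni
\cite{CC} obtained unconditional stretch \(16\) in the first version of their
paper. In the revised version they proved the hypothesis, and so obtained stretch
\(6\) through the analysis of \cite{AHM}. Their proof computes the Schur
expansion of a family of symmetric functions, coefficient by coefficient, and
uses its positivity to find the inertia of a matrix.

We prove the unconditional statement directly. The spectral hypothesis, the
coarea formula, the variance drop, and the Gram vectors are not needed.

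\begin{theorem}[Exact hypersimplex]\label{thm:main}
For all \(1\le k\le n\), the scheme above is a correlated rounding scheme for
\(\Delta_{n,k}^{=}\), and
\[
  \E|A(x)\triangle A(y)|\le 6\|x-y\|_1
  \qquad\text{for all }x,y\in\Delta_{n,k}^{=}.
\]
\end{theorem}

As in \cite{AHM}, padding gives a version for
\(\Delta_{n,k}^{\le}=\{x\in[0,1]^n:\sum_i x_i\le k\}\).

\begin{corollary}[At most \(k\) elements]\label{cor:at-most}
The points of \(\Delta_{n,k}^{\le}\) can be rounded to sets of size at most
\(k\), with the correct marginals and with stretch at most \(12\).
\end{corollary}

\paragraph{Proof idea.}
In the relative interior, \(\mu_x(S)\propto\exp(\sum_{i\in S}\theta_i)\).
Following \cite{AHM}, we move \(\theta\) with velocity \(h\), so that \(x\) has
velocity \(Ch\), where \(C\) is the covariance matrix. Put \(d_i=x_i(1-x_i)\).
Our proof is organized around the weighted norm \(\sum_i d_i|h_i|\).

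First, the output changes at rate at most \(4\sum_i d_i|h_i|\). Raising one
parameter \(\theta_j\) raises the conditional marginal of \(j\) and lowers the
others by the same total amount. In a random order, the scan is therefore
disturbed at \(j\) exactly as often as at all other coordinates together. The
rate at \(j\) is at most \(d_j\), and each disturbance changes at most two
elements.

Second, the equation \(Cv=\1_a-\1_b\) has a solution with
\(\sum_i d_i|v_i|\le3\). To see this, we condition on the coordinates \(a\) and
\(b\). The others then have one of three consecutive quotas. A comparison of
these three measures, combined with the law of total variance, shows that \(a\)
and \(b\) contribute at most \(2\) and the rest at most \(1\). Since
\(\|\1_a-\1_b\|_1=2\), the stretch is at most \(4\cdot3/2=6\).

\paragraph{Organization.}
Sections~\ref{sec:prelim} and~\ref{sec:sampler} collect basic facts about the
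measures and the sampler. Section~\ref{sec:infinitesimal} carries out the first
step, and Sections~\ref{sec:three} and~\ref{sec:static} the second.
Section~\ref{sec:main} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Fix weights \(\lambda_i=\exp(\theta_i)\). For \(R\subseteq[n]\), let \(e_r(R)\)
be the coefficient of \(z^r\) in \(\prod_{i\in R}(1+\lambda_i z)\). For
\(0\le r\le|R|\), the external-field measure \(\mu_{R,r}\) gives each
\(r\)-subset \(S\subseteq R\) probability \(\prod_{i\in S}\lambda_i/e_r(R)\). We
call \(r\) the quota. Let \(X_i\) be the indicator of \(i\in S\), and let
\(p(R,r)\) and \(C_{R,r}\) be the mean and covariance matrix of
\((X_i)_{i\in R}\). Then
\begin{equation}\label{eq:marginal}
  p_i(R,r)=\frac{\lambda_i e_{r-1}(R\setminus i)}{e_r(R)},\qquad
  1-p_i(R,r)=\frac{e_r(R\setminus i)}{e_r(R)},\qquad
  \frac{\partial p_i(R,r)}{\partial\theta_j}=(C_{R,r})_{ij}.
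\end{equation}
Given \(X_i\), the rest of the set has law \(\mu_{R\setminus i,\,r-X_i}\). We
write \(\1_i\) for a standard basis vector, \(\1\) for the all-ones vector, and
\(t_\pm=\max(\pm t,0)\).

\paragraph{Toeplitz determinants.}
For \(0\le r\le|R|\) and \(m\ge1\),
\begin{equation}\label{eq:toeplitz}
  \det\bigl(e_{r+s-t}(R)\bigr)_{s,t=1}^m>0 .
\end{equation}
Indeed, by the dual Jacobi--Trudi identity this determinant is the Schur
polynomial of a rectangle with \(r\) rows and \(m\) columns, which is a nonempty
sum of monomials in the weights \cite[Chapter~I, (3.5) and (5.12)]{Macdonald}. We
use \(m=3\) once, in Lemma~\ref{lem:three}. The case \(m=2\) is Newton's
log-concavity, \(N_r(R):=e_r(R)^2-e_{r-1}(R)e_{r+1}(R)>0\). It gives
\begin{align}
  p_i(R,r+1)-p_i(R,r)&=\frac{\lambda_i N_r(R\setminus i)}{e_r(R)e_{r+1}(R)}>0
  &&(0\le r<|R|),\label{eq:monotone}\\
  c_{ij}(R,r):=-(C_{R,r})_{ij}
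  &=\frac{\lambda_i\lambda_jN_{r-1}(R\setminus\{i,j\})}{e_r(R)^2}>0
  &&(0<r<|R|,\ i\ne j).\label{eq:negative}
\end{align}
The rows of \(C=C_{R,r}\) sum to zero because \(|S|\) is constant. So for
\(0<r<|R|\) it is the Laplacian of a complete graph with positive weights
\(c_{ij}=c_{ij}(R,r)\):
\begin{equation}\label{eq:laplacian}
  (Ch)_i=\sum_{j\ne i}c_{ij}(h_i-h_j),\qquad
  h^\top Ch=\sum_{i<j}c_{ij}(h_i-h_j)^2,\qquad
  \sum_i|C_{ij}|=2C_{jj}.
\end{equation}
Its kernel consists of the constant vectors, and its image of the vectors with
sum zero. For \(r\in\{0,|R|\}\) we have \(C=0\).

\paragraph{Maximum-entropy measures.}
Let \(0<k<n\). It is standard \cite{CDL} that each relative-interior point \(x\)
of \(\Delta_{n,k}^{=}\) equals \(p([n],k)\) for some \(\theta\), unique modulo
\(\1\), and that then \(\mu_x=\mu_{[n],k}\). The Jacobian \(C_{[n],k}\) is
invertible on \(\1^\perp\), so \(\theta\in\1^\perp\) depends smoothly on \(x\).
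At a boundary point, the coordinates with \(x_i\in\{0,1\}\) are forced, and
\(\mu_x\) is an external-field measure on the others.

\section{The Sequential Sampler}\label{sec:sampler}

By the chain rule, \(A(x)\) has law \(\mu_x\) for every \(x\). It therefore has
size \(k\) and marginals \(x\), and only the stretch needs proof.

Write \(A^\theta\) for the output when the measure is \(\mu_{[n],k}\) with field
\(\theta\). Just before step \(\ell\), let \(R_\ell\) be the set of unvisited
coordinates and \(r_\ell\) the number of elements still to be selected. The
coordinate \(i=\pi_\ell\) is selected when \(u_i\le p_i^\theta(R_\ell,r_\ell)\),
where the superscript records the field. Given the earlier steps, \(\pi_\ell\) is
uniform on \(R_\ell\) and \(u_{\pi_\ell}\) is an independent uniform.

The next lemma restates the first-disagreement observation of \cite{AHM} as a
hybrid argument.

\begin{lemma}[Changing the field]\label{lem:hybrid}
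For any fields \(\theta,\theta'\), with \((R_\ell,r_\ell)\) the states of the run
for \(\theta\),
\[
  \E|A^\theta\triangle A^{\theta'}|
  \le2\sum_{\ell=1}^n
  \E\bigl|p^{\theta'}_{\pi_\ell}(R_\ell,r_\ell)
         -p^{\theta}_{\pi_\ell}(R_\ell,r_\ell)\bigr| .
\]
\end{lemma}

\begin{proof}
Let \(B_\ell\) be the output of the run that uses \(\theta\) for the first
\(\ell\) steps and \(\theta'\) afterwards. The runs for \(B_{\ell-1}\) and
\(B_\ell\) agree before step \(\ell\), and the probability that they disagree at
step \(\ell\) is the \(\ell\)th expectation above. If they agree there, then
\(B_{\ell-1}=B_\ell\). Otherwise they continue with the same field and with
quotas one apart. By \eqref{eq:monotone}, at their next disagreement it is the
run with the larger quota that selects. The quotas are then equal, and the runs
agree from there on. So \(|B_{\ell-1}\triangle B_\ell|\le2\). Sum over \(\ell\),
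using \(B_0=A^{\theta'}\) and \(B_n=A^\theta\).
\end{proof}

\section{Infinitesimal Disagreement}\label{sec:infinitesimal}

\begin{lemma}[Coordinatewise bound]\label{lem:local}
Let \(\theta(t)\) be a smooth path with \(\dot\theta(0)=h\). Let \(x\) be the
marginal vector at time \(0\), and let \(d_j=x_j(1-x_j)\). As \(t\to0\),
\[
  \E|A^{\theta(0)}\triangle A^{\theta(t)}|\le4|t|\sum_jd_j|h_j|+o(|t|).
\]
\end{lemma}

\begin{proof}
Consider the run for \(\theta(0)\), and let \(C^{(\ell)}\) be
\(C_{R_\ell,r_\ell}\) padded with zeros to an \(n\times n\) matrix. There are
finitely many states, so Lemma~\ref{lem:hybrid} and \eqref{eq:marginal} bound the
left side by
\[
  2|t|\sum_j|h_j|\sum_\ell\E\bigl|C^{(\ell)}_{\pi_\ell,j}\bigr|+o(|t|).
\]
Fix \(j\), and let \(q_j\) be the threshold to which \(u_j\) is compared. Since
\(\pi_\ell\) is uniform on \(R_\ell\), the last identity in \eqref{eq:laplacian}
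gives
\[
  \sum_\ell\E\bigl|C^{(\ell)}_{\pi_\ell,j}\bigr|
  =\sum_\ell\E\frac{2C^{(\ell)}_{jj}}{|R_\ell|}
  =2\sum_\ell\E\bigl[\1\{\pi_\ell=j\}\,C^{(\ell)}_{jj}\bigr]
  =2\,\E[q_j(1-q_j)].
\]
As \(\E q_j=x_j\), this is at most \(2d_j\) by Jensen's inequality.
\end{proof}

\section{The Three-Quota Bound}\label{sec:three}

This section compares the measures at three consecutive quotas. Fix
\(T\subseteq[n]\) and \(0<r<|T|\), abbreviate \(e_s=e_s(T)\), and put
\begin{equation}\label{eq:three-def}
  p=p(T,r),\qquad
  \alpha=p(T,r+1)-p,\qquad
  \beta=p-p(T,r-1),\qquad
  \kappa=\frac{e_r^2}{e_{r-1}e_{r+1}}-1 .
\end{equation}
By \eqref{eq:monotone}, \(\alpha\) and \(\beta\) are probability vectors on
\(T\). By \eqref{eq:toeplitz}, \(\kappa>0\).

\begin{lemma}[Covariances and increments]\label{lem:three}
For distinct \(i,j\in T\),
\[
  \kappa\,p_i(1-p_i)\le\alpha_i+\beta_i
  \qquad\text{and}\qquad
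  \kappa\,c_{ij}(T,r)\ge\beta_i\alpha_j .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:marginal},
\[
  (p_i+\alpha_i)(1-p_i+\beta_i)
  =\frac{\lambda_ie_r(T\setminus i)}{e_{r+1}}\cdot
   \frac{e_{r-1}(T\setminus i)}{e_{r-1}}
  =(1+\kappa)\,p_i(1-p_i).
\]
Hence
\(\kappa p_i(1-p_i)=\alpha_i(1-p_i)+\beta_i(p_i+\alpha_i)\le\alpha_i+\beta_i\).

For the second inequality we compute one determinant in two ways. Let
\[
  f=\bigl(1+\lambda_iz,\ z^{-1}(1+\lambda_iz),\ \lambda_iz\bigr),\qquad
  g=\bigl(1+\lambda_jz,\ z(1+\lambda_jz),\ \lambda_jz\bigr),
\]
and let \(M_{st}\) be the coefficient of \(z^r\) in
\(f_sg_t\prod_{l\in T\setminus\{i,j\}}(1+\lambda_lz)\). Writing
\(c_{ij}=c_{ij}(T,r)\),
\[
  M=\begin{pmatrix}
    e_r&e_{r-1}&e_rp_j\\
    e_{r+1}&e_r&e_{r+1}(p_j+\alpha_j)\\
    e_rp_i&e_{r-1}(p_i-\beta_i)&e_r(p_ip_j-c_{ij})
  \end{pmatrix}.
\]
Clearing the first column with the first row gives
\(\det M=e_{r-1}e_re_{r+1}(\beta_i\alpha_j-\kappa c_{ij})\). On the other hand,
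the coefficient matrix of \(f\) in the basis \((z,1,z^{-1})\) has determinant
\(\lambda_i\), and that of \(g\) in the basis \((1,z,z^2)\) has determinant
\(-\lambda_j^2\). By bilinearity and \eqref{eq:toeplitz},
\[
  \det M=-\lambda_i\lambda_j^2
  \det\bigl(e_{r-1+s-t}(T\setminus\{i,j\})\bigr)_{s,t=1}^3<0. \qedhere
\]
\end{proof}

Say that \(h\in\R^T\) has \emph{median zero} if each of the sets \(\{h>0\}\) and
\(\{h<0\}\) has probability at most \(1/2\) under \((\alpha+\beta)/2\). This can
always be arranged by adding a constant to \(h\).

\begin{lemma}[Variance bound]\label{lem:variance}
If \(h\in\R^T\) has median zero, then
\[
  \kappa\,h^\top C_{T,r}h\ \ge\
  \langle\beta-\alpha,h\rangle\sum_{i\in T}(\alpha_i+\beta_i)|h_i| .
\]
\end{lemma}

\begin{proof}
Draw \(I\sim\beta\) and \(J\sim\alpha\) independently, and let \(U=h_I\) and
\(V=h_J\). By \eqref{eq:laplacian} and Lemma~\ref{lem:three}, the left side is at
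least \(\E[(U-V)_+^2]\). Restricting to the event \(U\ge0\ge V\) shows that this
is at least
\[
  \E[U_+^2]\,\P[V\le0]+2\,\E U_+\,\E V_-+\E[V_-^2]\,\P[U\ge0].
\]
The median condition says that \(\P[V\le0]\ge\P[U>0]\) and
\(\P[U\ge0]\ge\P[V<0]\). By Cauchy--Schwarz, the display is therefore at least
\(s^2\), where \(s=\E U_++\E V_-\). With \(t=\E U_-+\E V_+\), the right side of
the lemma is \((s-t)(s+t)\le s^2\).
\end{proof}

\section{The Static Electrical Bound}\label{sec:static}

In this section \(2\le k\le n-2\), and probabilities refer to \(\mu_{[n],k}\). We
write \(x=p([n],k)\), \(C=C_{[n],k}\), \(c_{ij}=-C_{ij}\), and
\(d_i=x_i(1-x_i)\).

\begin{theorem}[Potential of a unit current]\label{thm:unit}
For distinct \(a,b\in[n]\), the equation \(Cv=\1_a-\1_b\) has a solution with
\(\sum_id_i|v_i|\le3\).
\end{theorem}

\begin{proof}
Use the notation \eqref{eq:three-def} with \(T=[n]\setminus\{a,b\}\) and
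\(r=k-1\). Choose a solution \(v\) whose restriction \(v_T\) has median zero, and
put
\[
  L=\sum_{i\in T}(\alpha_i+\beta_i)|v_i|,\qquad
  \Gamma=\langle\beta-\alpha,v_T\rangle .
\]
By \eqref{eq:laplacian}, \(Cv\) is positive where \(v\) is largest and negative
where \(v\) is smallest. So these places are \(a\) and \(b\), and
\(v_a\ge0\ge v_b\).

\medskip\noindent\emph{Conditioning on \(a\) and \(b\).}
Let \(w_{st}=\P[X_a=s,X_b=t]\) and \(\rho=w_{00}+w_{11}\). Since \(w_{st}\) is
proportional to \(\lambda_a^s\lambda_b^te_{k-s-t}(T)>0\),
\begin{equation}\label{eq:w}
  w_{10}w_{01}=(1+\kappa)w_{00}w_{11},\qquad
  c_{ab}=w_{10}w_{01}-w_{00}w_{11}=\kappa\,w_{00}w_{11}.
\end{equation}
Given \(X_a=s\) and \(X_b=t\), the law on \(T\) is \(\mu_{T,k-s-t}\). Thus for
\(i\in T\),
\begin{equation}\label{eq:close}
  |x_i-p_i|=|w_{00}\alpha_i-w_{11}\beta_i|\le\rho\,(\alpha_i+\beta_i).
\end{equation}

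Let \(H=\sum_iv_i(X_i-x_i)\) and \(\tau=\E[HX_aX_b]\). Exchanging \(a\) with
\(b\) and negating \(v\) negates \(\tau\), so we may assume \(\tau\ge0\). Let
\(m_{st}=\E[H\mid X_a=s,X_b=t]\). From \(\E H=0\), \(\E[HX_a]=1\), and
\(\E[HX_b]=-1\), we get
\[
  m_{00}=\frac{\tau}{w_{00}},\qquad
  m_{11}=\frac{\tau}{w_{11}},\qquad
  m_{10}=\frac{1-\tau}{w_{10}},\qquad
  m_{01}=-\frac{1+\tau}{w_{01}}.
\]
Also \(m_{st}=sv_a+tv_b+\langle p(T,k-s-t),v_T\rangle-\langle x,v\rangle\), so
\[
  m_{10}-m_{01}=v_a-v_b,\qquad m_{10}+m_{01}-m_{00}-m_{11}=\Gamma .
\]
Hence \(\sum_{s,t}w_{st}m_{st}^2=v_a-v_b-\tau\Gamma\), while
\(\Var H=v^\top Cv=v_a-v_b\). By the law of total variance,
\[
  \tau\Gamma=\E\Var(H\mid X_a,X_b)\ge(1-\rho)\,v_T^\top C_{T,r}v_T,
\]
where we kept only the event \(X_a\ne X_b\). If \(v_T\) is not constant, the
right side is positive, so \(\Gamma>0\). We then apply Lemma~\ref{lem:variance}
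and cancel \(\Gamma\). If \(v_T\) is constant, it is zero and \(\Gamma=L=0\). In
both cases,
\begin{equation}\label{eq:L}
  \Gamma\ge0\qquad\text{and}\qquad(1-\rho)L\le\kappa\tau .
\end{equation}
Written out, \(\Gamma\ge0\) says that
\begin{equation}\label{eq:tau}
  \frac{\tau\rho}{w_{00}w_{11}}\le\frac{1-\tau}{w_{10}}-\frac{1+\tau}{w_{01}} .
\end{equation}

\medskip\noindent\emph{The coordinates in \(T\) contribute at most \(1\).}
Multiplying \eqref{eq:tau} by \(w_{10}w_{01}\) and using \eqref{eq:w} gives
\(\tau(1+\kappa\rho)\le w_{01}-w_{10}\le1-\rho\). For \(i\in T\) we have
\(d_i\le p_i(1-p_i)+|x_i-p_i|\). So Lemma~\ref{lem:three}, \eqref{eq:close}, and
\eqref{eq:L} give
\[
  \sum_{i\in T}d_i|v_i|\le\Bigl(\frac1\kappa+\rho\Bigr)L
  \le\frac{\tau(1+\kappa\rho)}{1-\rho}\le1 .
\]

\medskip\noindent\emph{The coordinates \(a\) and \(b\) contribute at most \(2\).}
The right side of \eqref{eq:tau} is \(m_{10}+m_{01}\le m_{10}-m_{01}=v_a-v_b\).
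Multiplying by \(c_{ab}\) gives \(\kappa\tau\rho\le c_{ab}(v_a-v_b)\). Since
\(X_a-X_b\) vanishes unless the quota on \(T\) is \(r\),
\[
  2=\Cov(X_a-X_b,H)
   =d_av_a-d_bv_b+c_{ab}(v_a-v_b)+(w_{10}-w_{01})\sum_{i\in T}(p_i-x_i)v_i .
\]
By \eqref{eq:close} and \eqref{eq:L}, the last term has absolute value at most
\((1-\rho)\rho L\le\kappa\tau\rho\le c_{ab}(v_a-v_b)\). Therefore
\(d_a|v_a|+d_b|v_b|=d_av_a-d_bv_b\le2\).
\end{proof}

\begin{corollary}[General currents]\label{cor:general}
If \(g\in\R^n\) has sum zero, then \(g=Ch\) for some \(h\) with
\(\sum_id_i|h_i|\le\frac32\|g\|_1\).
\end{corollary}

\begin{proof}
Matching the positive and negative parts of \(g\) writes it as a nonnegative
combination of vectors \(\1_a-\1_b\), with total coefficient \(\|g\|_1/2\). Take
the same combination of the solutions from Theorem~\ref{thm:unit}.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:main}

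\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that \(2\le k\le n-2\) and that \(x,y\) lie in the relative
interior. Let \(\theta(t)\) be a smooth field for \(x(t)=x+t(y-x)\), and put
\(\varphi(t)=\E|A(x)\triangle A(x(t))|\). Fix \(t_0\in[0,1]\), and take \(C\) and
\(d\) at \(x(t_0)\). By \eqref{eq:marginal}, \(C\dot\theta(t_0)=y-x\). Adding a
multiple of \(t\1\) to \(\theta(t)\) does not affect the sampler, so we may
assume that \(\dot\theta(t_0)\) is the solution given by
Corollary~\ref{cor:general}. The triangle inequality and Lemma~\ref{lem:local}
yield
\[
  |\varphi(t)-\varphi(t_0)|\le6\|x-y\|_1\,|t-t_0|+o(|t-t_0|).
\]
Thus \(\varphi\) is continuous and its Dini derivatives are everywhere at most
\(6\|x-y\|_1\). Since \(\varphi(0)=0\), we get \(\varphi(1)\le6\|x-y\|_1\).

If \(x\) is a boundary point, keep the weights of its unforced coordinates, and
use weight \(\varepsilon\) where \(x_i=0\) and \(1/\varepsilon\) where \(x_i=1\).
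As \(\varepsilon\to0\), the resulting measures tend to \(\mu_x\). Their marginal
vectors \(x^\varepsilon\) lie in the relative interior and tend to \(x\), and the
thresholds converge along every history of positive \(\mu_x\)-probability. Almost
surely no \(u_i\) equals its threshold in the run for \(x\), and then
\(A(x^\varepsilon)=A(x)\) for all small \(\varepsilon\). Treating \(y\) in the
same way, the bound follows by bounded convergence.

The case \(k=n\) is trivial. If \(0<k<n\) and \(k\in\{1,n-1\}\), apply the case
already proved to \((x,0,1)\) and \((y,0,1)\) in \(\Delta_{n+2,k+1}^{=}\). The
two forced coordinates affect no other threshold, and the order induced on
\([n]\) is uniform.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:at-most}]
Append to \(x\in\Delta_{n,k}^{\le}\) another \(k\) coordinates, each equal to
\(1-\frac1k\sum_ix_i\). This gives \(\widehat x\in\Delta_{n+k,k}^{=}\), and
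\(\|\widehat x-\widehat y\|_1\le2\|x-y\|_1\). Output \(A(\widehat x)\cap[n]\) and
apply Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{Provenance}

The scheme and the conditional form of Theorem~\ref{thm:main} are due to Anari,
Haqi, and Ma \cite{AHM}. Also taken from their paper are the infinitesimal
viewpoint, the observation that a disagreement costs two elements, the reading of
\(C\) as a Laplacian, the reduction to unit currents, and the use of dummy
coordinates. Their conditional electrical estimate bounds
\(\sum_{i<j}c_{ij}|v_i-v_j|\) by \(3\). That quantity is at most
\(\sum_id_i|v_i|\), the quantity bounded in Theorem~\ref{thm:unit}.

The unconditional constants \(6\) and \(12\) were first obtained by Cesari and
Colomboni \cite{CC}. They too work with rectangular Schur polynomials and
determinant condensation, and the determinant identity in Lemma~\ref{lem:three}
is of that classical type.

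The contribution of this paper is the shorter route through
Lemma~\ref{lem:local}, Lemma~\ref{lem:variance}, and Theorem~\ref{thm:unit}. No
result of \cite{AHM} or \cite{CC} is assumed.

\end{document}
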